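\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\nn}{\mathbf n}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Bifurcations in One Degree-of-Vibration Quantum Billiards without Galerkin Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We classify the local bifurcations of one \emph{dov} quantum billiards for the full Schr\"odinger equation, on every smooth star-shaped domain in every dimension. Porter and Liboff, who kept two modes, concluded that saddle-centers are the only possibility. We prove that there is exactly one other generic possibility, the Hamiltonian Hopf bifurcation, and we give a necessary and sufficient condition for it to occur. For a heavy wall, we count and locate all such bifurcations. They bound windows of stiffness in which an excited state is nonlinearly unstable, even in a harmonic potential. For the $n$th radial state of the sphere, the number of windows is $n-1$ minus the number of ways to write $2n^2$ as a sum of two distinct squares. For spherical billiards with almost any large wall mass, we also overcome a small divisor problem to construct the bifurcating periodic solutions, and we determine the direction in which they branch.

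\subsection*{MSC NOS 37N20, 37K50, 37K55, 35Q41}

\section{Introduction}

A semiquantum system couples classical coordinates to a wavefunction. The coupling makes the evolution nonlinear, so that stationary states can bifurcate and the motion can be chaotic. Vibrating quantum billiards are among the simplest examples, and they serve as models of nonadiabatic effects in molecules and nanostructures.\cite{review}

In such a billiard, a quantum particle is confined by a massive wall, which responds both to an external potential and to the pressure of the particle. The number of wall coordinates is called the degree-of-vibration (\emph{dov}). We study one \emph{dov} billiards in which a fixed shape is dilated. These include the interval with a moving end and the radially vibrating sphere.

Bl\"umel and Esser\cite{BE} observed chaos for the interval, and Liboff and Porter treated the sphere\cite{LP} and other geometries.\cite{manifolds} Porter and Liboff\cite{PL} then examined how the equilibria of the two-mode Galerkin system depend on the potential. They concluded that every local bifurcation is a saddle-center. Other related work concerns a sphere with prescribed wall motion,\cite{CC1} a classical scalar field in a self-consistent cavity,\cite{CC2} and the effective mass of a slow wall.\cite{KSMP} We know of no classification that goes beyond two modes.

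There are two reasons to seek one. First, the conclusion of \cite{PL}, though correct for uncoupled modes, overlooks complex eigenvalues of the coupled system. Second, correcting the two-mode calculation does not give the right answer for the billiard. As we shall see, truncation creates bifurcations that the Schr\"odinger equation does not have.

In this paper we keep every mode. We reduce the spectral problem to one scalar equation and show that the generic local bifurcations are saddle-centers and Hamiltonian Hopf bifurcations (Theorem \ref{class}). We find all of them when the wall is heavy (Theorem \ref{heavy}). For spherical billiards, we then construct the periodic solutions of the nonlinear free boundary problem near the Hopf points (Theorem \ref{per}). This last result is an infinite-dimensional counterpart of the theorem of Meyer and Schmidt.\cite{MS,vdM}

\section{Equations of Motion}

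Let $\Omega\subset\mathbb R^d$ be a smooth bounded domain whose outer normal satisfies $y\cdot\nn\ge0$. The billiard occupies $a(t)\Omega$. We take $\hbar=1$ and particle mass $1/2$. The wall has mass $M>0$ and a smooth potential $V(a)$. The equations are
\begin{equation}\label{phys}
\begin{gathered}
i\psi_t=-\Delta\psi\ \text{ in }a\Omega,\qquad \psi=0\ \text{ on }\partial(a\Omega),\qquad\|\psi\|=1,\\
M\ddot a=-V'(a)+\frac1a\int_{\partial(a\Omega)}|\partial_\nn\psi|^2\,x\cdot\nn\,dS .
\end{gathered}
\end{equation}
Projection onto two instantaneous eigenfunctions gives the system of \cite{PL}.

Let $H=-\Delta$ on $\mathcal D=H^2(\Omega)\cap H^1_0(\Omega)$, and put
\[
Q=\frac{|y|^2}4,\qquad \Lambda=y\cdot\nabla+\frac d2,\qquad
B(u,v)=\int_{\partial\Omega}\overline{\partial_\nn u}\,\partial_\nn v\;y\cdot\nn\,dS .
\]
Inner products are conjugate-linear in the first argument. The operator $\Lambda$ is antisymmetric, and $[H,Q]=-\Lambda$. Rellich's identity states that
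\begin{equation}\label{rellich}
\ip{Hu}{\Lambda v}+\ip{\Lambda u}{Hv}=2\ip{\nabla u}{\nabla v}-B(u,v),\qquad u,v\in\mathcal D.
\end{equation}

We use the classical substitution for expanding systems,\cite{BK}
\[
\psi=a^{-d/2}e^{i\dot a|x|^2/4a}\phi(x/a),\qquad d\tau=dt/a^2,\qquad b=1/a,\qquad q=a^3\ddot a .
\]
With $G(b)=a^3V'(a)$, it turns (\ref{phys}) into
\begin{equation}\label{sys}
i\phi'=(H+qQ)\phi,\qquad b''=-qb,\qquad Mq=B(\phi,\phi)-G(b),
\end{equation}
where primes on the unknowns denote $d/d\tau$. Both $Q$ and $B$ are bounded on $\mathcal D$. Hence (\ref{sys}) is a semilinear equation with smooth nonlinearity, and it defines a local flow on $\{(b,b',\phi):b>0,\ \phi\in\mathcal D\}$ that depends smoothly on the data.

Put $X=\ip\phi{Q\phi}$, $Y=\Im\ip\phi{\Lambda\phi}$ and $Z=\|\nabla\phi\|^2$. Equations (\ref{rellich}) and (\ref{sys}) give $X'=Y$, $Y'=2Z-B(\phi,\phi)-2qX$ and $Z'=-qY$. It follows that the energy
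\begin{equation}\label{energy}
\tfrac12M\dot a^2+V+\|\nabla\psi\|^2=(\tfrac12M+X)b'^2-bb'Y+b^2Z+V
\end{equation}
is conserved. A solution is global if $a$ stays in a compact subset of $(0,\infty)$. Indeed, $b'$ is then bounded by (\ref{energy}), and $q$ is bounded below because $B\ge0$. The identity $\int qb\,d\tau=-[b']$ therefore bounds $\int|q|\,d\tau$ on bounded intervals, and Gronwall's inequality controls $\phi$ in $\mathcal D$.

The stationary states are given by
\begin{equation}\label{stat}
a=\bar a,\qquad\phi=e^{-i\lambda\tau}e,\qquad He=\lambda e,\qquad\|e\|=1,\qquad\bar a^3V'(\bar a)=2\lambda .
\end{equation}
Fix $e$; its eigenvalue may be multiple. Define the \emph{stiffness}
\[
\kappa=\bar a^4V''(\bar a)+6\lambda .
\]
If $b=(1+\beta)/\bar a$, then $G=2\lambda-\kappa\beta+O(\beta^2)$. Let $L=H-\lambda$, and let $w$ be the part of $Qe$ orthogonal to $\ker L$. Since $Lw=-\Lambda e$, equation (\ref{rellich}) yields an identity due to Barnett,\cite{Barnett}
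\begin{equation}\label{barnett}
B(e,v)=2\lambda\ip ev+\ip{Lw}{Lv}.
\end{equation}

We linearize by writing $\phi=e^{-i\lambda\tau}(e+u)$ with $\Re\ip eu=0$. By (\ref{barnett}), the part of $u$ in $\ker L$ does not act on the other variables. It only accounts for the freedom to move $e$ within its eigenspace, so we discard it. There remains
\begin{equation}\label{lin}
\beta''=-q,\qquad iu'=Lu+qw,\qquad Mq=\kappa\beta+2\Re\ip{Lw}{Lu}.
\end{equation}
By the eigenvalues of the state we mean those of this real-linear system. We write $n_+(\kappa)$ for the number with positive real part. As in \cite{PL}, a local bifurcation is a change in the number of solutions $\bar a$ of (\ref{stat}) or in the number of eigenvalues off the imaginary axis.

For $\omega\neq0$, let $w_\omega$ be the projection of $w$ onto $\ker(L-\omega)$, and let $r_\omega=\|w_\omega\|^2$. Note that $\sum\omega^2r_\omega=\|Lw\|^2<\infty$. For $\omega>0$ put $\rho_\omega=r_\omega-r_{-\omega}$, and define the meromorphic function
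\begin{equation}\label{f}
f(z)=z\Big(M+2\sum_{\omega>0}\frac{\omega^3\rho_\omega}{\omega^2-z}\Big).
\end{equation}
This function does not depend on $V$.

\begin{lemma}\label{spec}
The spectrum of (\ref{lin}) is discrete. Suppose that $\sigma\ne\pm i\omega$ for every nonzero eigenvalue $\omega$ of $L$. Then the algebraic multiplicity of $\sigma$ is its order as a zero of $f(-\sigma^2)-\kappa$, and its geometric multiplicity is at most one. Moreover,
\begin{equation}\label{sum}
f'(0)=M+\frac12\int_\Omega|y|^2|e|^2\,dy>0 .
\end{equation}
\end{lemma}

\begin{proof}
Deleting $q$ from the first two equations of (\ref{lin}) leaves a generator $\mathcal A_0$ with compact resolvent. Its eigenvalues are the $\pm i\omega$ and a double zero. The full generator is a bounded rank-one perturbation $\mathcal A_0+\mathbf v\,\ell(\cdot)$, where $\ell$ is the functional that defines $q$. By the Weinstein--Aronszajn formula,\cite{Kato} the multiplicities of $\sigma$ for the two operators differ by the order at $\sigma$ of $1-\ell((\sigma-\mathcal A_0)^{-1}\mathbf v)$.

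To compute this function, put $u=\sum(\xi_\omega+i\eta_\omega)w_\omega$, so that $\xi_\omega'=\omega\eta_\omega$ and $\eta_\omega'=-\omega\xi_\omega-q$. With $z=-\sigma^2$, the response to $q=e^{\sigma\tau}$ has amplitudes $\beta=1/z$ and $\xi_\omega=-\omega/(\omega^2-z)$. The function is therefore $(f(z)-\kappa)/(Mz)$. Its denominator cancels the double zero of $\mathcal A_0$, which proves the first claim. For $\sigma\ne0$, every eigenvector is a multiple of $(\sigma-\mathcal A_0)^{-1}\mathbf v$. For $\sigma=0$, an eigenvector has $\beta'=q=0$ and $u=0$.

Finally, integration by parts gives
\[
\sum_{\omega>0}\omega\rho_\omega=\ip w{Lw}=-\Re\ip{Qe}{\Lambda e}=\ip e{Qe},
\]
which is (\ref{sum}).
\end{proof}

Formula (\ref{sum}) is the effective mass of a slow wall (compare \cite{KSMP}). We call $\omega>0$ an \emph{emitting frequency} if $\rho_\omega<0$. This means that the transition from $\lambda$ down to $\lambda-\omega$ is stronger than the one up to $\lambda+\omega$. Let $N$ be the number of emitting frequencies. It is at most the number of eigenvalues of $H$ below $\lambda$. The signs of the $\rho_\omega$ enter through the identity
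\begin{equation}\label{im}
\frac{\Im f(z)}{\Im z}=M+2\sum_{\omega>0}\frac{\omega^5\rho_\omega}{|\omega^2-z|^2},
\end{equation}
whose right side equals $f'(z)$ when $z$ is real.

\section{Saddle-Center Case: Absence of Emission}

We begin with the zero eigenvalue, which behaves in the same way for every $N$. The derivative of $a^3V'(a)$ at $\bar a$ is $\kappa/\bar a$. A stationary state thus continues uniquely under changes of $V$ unless $\kappa=0$. Consider a one-parameter family of potentials at a point where $\kappa=0$. Generically, the second $a$-derivative and the parameter derivative of $a^3V'$ are nonzero there. Two branches of stationary states then meet in a fold, and $\kappa$ has opposite signs on them.

By Lemma \ref{spec}, zero is an eigenvalue exactly when $\kappa=0$, and it always has a single Jordan block of size two. The nearby eigenvalues satisfy
\begin{equation}\label{sc}
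\sigma^2=-\kappa/f'(0)+O(\kappa^2).
\end{equation}
The fold is therefore a saddle-center, with the imaginary pair on the branch $\kappa>0$. Also, $f(z)/z\to M$ as $z\to-\infty$, so $f=\kappa$ has a negative root whenever $\kappa<0$. Hence $n_+\ge1$ for all $\kappa<0$.

\begin{proposition}\label{noem}
If $N=0$, then $n_+=1$ for $\kappa<0$ and $n_+=0$ for $\kappa\ge0$. This applies to the ground state, which for $\kappa>0$ is nonlinearly stable in the energy norm, up to phase.
\end{proposition}

\begin{proof}
The right side of (\ref{im}) is positive. All roots of $f=\kappa$ are thus real, and $f$ increases from $-\infty$ to $0$ on $(-\infty,0]$. This gives $n_+$.

For the ground state, put $v(y)=a^{d/2}\psi(ay)$ and $U=V+\lambda/a^2$. The energy is $\frac12M\dot a^2+U(a)+a^{-2}\ip v{Lv}$. The form $\ip v{Lv}$ controls the $H^1$ distance from $v$ to $\mathbb Ce$. Since $U'(\bar a)=0$ and $U''(\bar a)=\kappa/\bar a^4>0$, the energy is a Lyapunov function.
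\end{proof}

Thus the classification of \cite{PL} extends to the full equation in the absence of emission.

\section{Hopf Case: Presence of Emission}

We first identify what is missing in the two-mode analysis. In the notation of \cite{PL}, the linearization at the upper pole of the Bloch sphere is
\[
\dot x=-\varpi_1y-\frac{2\mu P}{M\bar a},\quad \dot y=\varpi_1x,\quad \delta\dot a=\frac PM,\quad
\dot P=-M\varpi_2^2\,\delta a-\frac{2\mu\epsilon_-x}{\bar a^3},
\]
where $\varpi_1=\omega_0/\bar a^2$ and $M\varpi_2^2=V''+6\epsilon_2/\bar a^4$. Its characteristic polynomial is
\begin{equation}\label{two}
(\sigma^2+\varpi_1^2)(\sigma^2+\varpi_2^2)-\chi\sigma^2,\qquad\chi=\frac{4\mu^2\epsilon_-}{M\bar a^4}.
\end{equation}
For $\varpi_2>0$, the roots form a complex quartet whenever $(\varpi_1-\varpi_2)^2<\chi<(\varpi_1+\varpi_2)^2$. So stability can be lost without a saddle-center. On the other hand, (\ref{two}) has a quadruple zero when $\varpi_2=0$ and $\chi=\varpi_1^2$. Lemma \ref{spec} shows that this degeneracy is an artifact of truncation.

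We call $\kappa_0$ a \emph{Hamiltonian Hopf value} if two pairs of simple imaginary eigenvalues collide there, with Jordan blocks of size two, and leave the axis as a complex quartet.

\begin{theorem}\label{class}
Fix $\Omega$ and $e$.
\begin{enumerate}
\item[(a)] For every $M>0$, the function $f$ has finitely many critical points $z_0>0$. The number $n_+(\kappa)$ is finite, and it is locally constant except at $\kappa=0$ and at the values $f(z_0)$.
\item[(b)] There are no such critical points if $N=0$, and there are at least two if $N\ge1$.
\item[(c)] Exclude a set of masses that is finite or is a sequence tending to zero. Then each $f(z_0)$ is a Hamiltonian Hopf value, with collision at $\pm i\sqrt{z_0}$.
\end{enumerate}
For these masses, the local bifurcations in a generic one-parameter family of potentials are therefore saddle-centers and Hamiltonian Hopf bifurcations. The latter occur for some potential if and only if $N\ge1$.
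\end{theorem}

\begin{proof}
For emitting $\omega$, put $c_\omega=2\omega^5|\rho_\omega|$. By (\ref{im}), all real critical points of $f$ and all nonreal roots of $f=\kappa$ lie in the bounded set
\[
\mathcal K_M=\Big\{z:\sum_{\omega\text{ emitting}}\frac{c_\omega}{|z-\omega^2|^2}\ge M\Big\}.
\]
Since $f$ is meromorphic and nonconstant, there are finitely many of each. The negative roots are bounded, locally uniformly in $\kappa$, because $f(z)\to-\infty$ as $z\to-\infty$.

By Lemma \ref{spec}, $n_+$ counts the roots in $\mathbb C\setminus[0,\infty)$. Roots cannot approach a pole while $\kappa$ is bounded, and a simple positive root remains real under a small change of $\kappa$. The count can thus change only at a root $z=0$ or at a multiple positive root. This proves (a).

If $N=0$, then $f'\ge M$ on the real axis. If $N\ge1$, then $f'\to-\infty$ at the emitting poles and $f'\to+\infty$ at the other poles. Moreover, $f'$ is positive at $0$ and at all large real points. It therefore vanishes between $0$ and the first emitting pole, and again beyond the last one. This proves (b).

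The function $f''$ does not depend on $M$. It is not identically zero, because $\sum\omega\rho_\omega>0$ forces $f$ to have a pole. Given $M_0>0$, the set $\mathcal K_{M_0}$ thus contains finitely many points that are zeros of $f''$ or squares of eigenvalues of $L$. Each of them is critical for at most one $M$. We exclude these masses. For every other $M\ge M_0$, Lemma \ref{spec} applies near $\pm i\sqrt{z_0}$, and the two roots near $z_0$ satisfy
\[
(z-z_0)^2=\frac{2(\kappa-f(z_0))}{f''(z_0)}\,(1+o(1)).
\]
They are real on one side of $\kappa=f(z_0)$ and nonreal on the other. This proves (c). Every real $\kappa$ is attained by some potential, which gives the last assertion.
\end{proof}

In applications the wall is much heavier than the particle. The entire diagram can then be found.

\begin{theorem}\label{heavy}
Fix $\Omega$ and $e$. For all sufficiently large $M$, there are exactly $2N$ Hamiltonian Hopf values. They are
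\begin{equation}\label{win}
\kappa_\omega^\pm=M\omega^2\pm2\sqrt{c_\omega M}+O(1),\qquad\omega\text{ emitting}.
\end{equation}
One has $n_+=1$ for $\kappa<0$, $n_+=2$ in each window $(\kappa_\omega^-,\kappa_\omega^+)$, and $n_+=0$ otherwise. For any $M$, a state with $n_+>0$ is nonlinearly unstable: some nonstationary solution of (\ref{phys}) converges to it, up to phase, as $t\to-\infty$.
\end{theorem}

\begin{proof}
The set $\mathcal K_M$ lies within $O(M^{-1/2})$ of the emitting poles. Thus $f'>0$ on $(-\infty,0]$, and there is one negative root if $\kappa<0$ and none otherwise. Near an emitting pole,
\begin{equation}\label{loc}
f(z)=Mz+\frac{c_\omega}{z-\omega^2}+f_1(z),
\end{equation}
where $f_1$ is analytic and independent of $M$. The critical points solve $(z-\omega^2)^2(M+f_1'(z))=c_\omega$. There are exactly two near $\omega^2$, namely
\[
z_0=\omega^2\pm\sqrt{c_\omega/M}+O(M^{-3/2}).
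\]
The left one is a nondegenerate maximum and the right one is a nondegenerate minimum. Their values are (\ref{win}).

At a nonreal root, (\ref{im}) gives $|z-\omega^2|^2=c_\omega/(M+O(1))$ for some emitting $\omega$, so $\kappa=M\omega^2+O(\sqrt M)$. There are thus no nonreal roots for $\kappa\le0$. As $\kappa$ increases, their number rises by two at each $\kappa^-_\omega$ and falls by two at each $\kappa_\omega^+$. The windows are disjoint for large $M$, so this determines $n_+$.

For the last claim, use the frame rotating with $e^{-i\lambda\tau}$. The state is then a fixed point of the smooth time-one map of (\ref{sys}). By Duhamel's formula, the derivative of this map is a compact perturbation of an operator with spectrum on the unit circle. Its spectrum outside the circle therefore consists of isolated eigenvalues, and there is at least one. Choose a circle of radius greater than one that misses the spectrum and has an eigenvalue outside it. The strong unstable manifold theorem\cite{HPS} then provides a manifold of positive dimension whose backward orbits converge to the fixed point.
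\end{proof}

As an example, take $V=V_2(a-a_0)^2$ with $a_0>0$. Equation (\ref{stat}) gives $\kappa=6\lambda+2\lambda\bar a/(\bar a-a_0)$, which increases from $8\lambda$ to $\infty$ with $V_2$. Stiffening a heavy harmonic wall thus carries the state through all $N$ windows, although no saddle-center ever occurs.

\section{Spherical Case: Periodic Solutions}

Let $\Omega$ be the unit ball in any dimension, and fix a spherical harmonic. The corresponding eigenfunctions $e_1,e_2,\dots$ span an invariant subspace for (\ref{sys}). Their eigenvalues $\lambda_k$ are squares of the zeros of a Bessel function. McMahon's expansion and Schafheitlin's reduction formula\cite{Watson} give
\begin{equation}\label{bessel}
\sqrt{\lambda_k}=\pi k+\text{const}+O(k^{-1}),\qquad\ip{e_k}{Qe_k}=\tfrac1{12}+O(k^{-2}).
\end{equation}
The form $B$ has rank one on this subspace. With suitable signs for the $e_k$, equation (\ref{barnett}) therefore gives
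\begin{equation}\label{matrix}
B(e_k,e_l)=2\sqrt{\lambda_k\lambda_l},\qquad
\ip{e_k}{Qe_l}=\frac{2\sqrt{\lambda_k\lambda_l}}{(\lambda_k-\lambda_l)^2}\quad(k\ne l).
\end{equation}

Take $e=e_n$ and $\lambda=\lambda_n$. Then $r_\omega=4\lambda(\lambda+\omega)/\omega^4$ if $\lambda+\omega$ is one of the $\lambda_k$, and $r_\omega=0$ otherwise. Hence $\omega$ is emitting exactly when $\lambda-\omega$ is one of the $\lambda_k$ and $\lambda+\omega$ is not. In that case $c_\omega=8\omega\lambda(\lambda-\omega)$.

For radial states in three dimensions, and equally for the interval $(0,1)$, we have $\lambda_k=\pi^2k^2$. The level $k<n$ then fails to give a window exactly when $k^2+l^2=2n^2$ for some $l$. Write $n=\prod p^{\alpha_p}$. By Jacobi's two-square theorem, that equation has $\prod_{p\equiv1\,(4)}(2\alpha_p+1)$ ordered positive solutions, one of which is $(n,n)$. The number of windows is thus
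\begin{equation}
N=n-\frac12\Big(1+\prod_{p\equiv1\ (\mathrm{mod}\ 4)}(2\alpha_p+1)\Big).
\end{equation}
Every excited radial state has a window, because $2n^2-(n-1)^2=(n+1)^2-2$ is not a square. For $n=2$, the endpoints are $9\pi^4M\pm8\pi^3\sqrt{6M}+O(1)$. For $n=5$, the two-mode model predicts a window from the level $k=1$, but the level $l=7$ removes it.

We now turn to the nonlinear problem. Consider a family of potentials, parametrized by stiffness, for which
\[
G=2\lambda-\kappa\beta+g(\beta,\kappa).
\]
We assume that $g=O(\beta^2)$ is real analytic and that its coefficients of $\beta^2$ and $\beta^3$ are $O(1+|\kappa|)$. The harmonic family qualifies, since there $G=(1+\beta)^{-3}[2\lambda-(\kappa-6\lambda)\beta/(1+\beta)]$.

We seek a solution in which $\beta$ and $q=\sum q_je^{-ij\theta}$ are even $2\pi$-periodic functions of $\theta=\nu\tau$ and, up to normalization,
\[
\phi=\exp\Big(-i(\lambda+E)\tau-\frac i{12}\int_0^\tau q\,d\tau\Big)\sum_{j\in\mathbb Z,\ k\ge1}x_{jk}e^{-ij\theta}e_k
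\]
with real $x_{jk}$. Let $R=Q-\frac1{12}$. The Schr\"odinger equation becomes
\begin{equation}\label{floq}
(D+K)x=0,\qquad D_{jk}=\lambda_k-\lambda-E-j\nu,\qquad(Kx)_{jk}=\sum_{m,l}q_{j-m}R_{kl}\,x_{ml},
\end{equation}
where $D$ is diagonal and $K$ is symmetric. The $D_{jk}$ are small divisors, so no finite-dimensional center manifold reduction is available. Write $o$ for the site $(0,n)$, and define
\[
\mathcal C_\gamma=\{(\nu,E):|D_{jk}|\ge\gamma k^{-3/2}\text{ for all }(j,k)\ne o\}.
\]

\begin{theorem}\label{per}
For almost every sufficiently large $M$, the following holds at each of the $2N$ Hopf points $\kappa_0=f(\nu_0^2)$. There are constants $\gamma>0$, $\Theta\ne0$ and $\Xi$ with these properties.
\begin{enumerate}
\item[(a)] The set $\mathcal C_\gamma$ has Lebesgue density one at $(\nu_0,0)$.
\item[(b)] Let $(\nu,E)\in\mathcal C_\gamma$ be sufficiently near $(\nu_0,0)$, with $E/\Theta>0$. Then for some $\kappa$ the system (\ref{sys}) has a solution of the above form. As $(\nu,E)\to(\nu_0,0)$,
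\[
\beta=\varepsilon\cos\theta+O(\varepsilon^2),\qquad E=(\Theta+o(1))\varepsilon^2,\qquad\kappa=f(\nu^2)+(\Xi+o(1))\varepsilon^2 .
\]
\item[(c)] $\Xi\,f''(\nu_0^2)<0$.
\end{enumerate}
\end{theorem}

To leading order, the periodic solutions lie on the hyperbolas
\[
\kappa-\kappa_0=\tfrac12f''(\nu_0^2)(\nu^2-\nu_0^2)^2+\Xi\varepsilon^2 .
\]
Outside the window, two branches reach $\varepsilon=0$. Inside it, they have joined and detached from the stationary state. This is one of the two scenarios known in finite dimensions,\cite{MS,vdM} realized here on a set with gaps. Part (c) rules out the other.

The separation of regular and singular sites in the proof comes from Craig and Wayne\cite{CW} and Berti and Bolle.\cite{BB} As in Bambusi's work,\cite{Bambusi} we avoid a Nash--Moser iteration. Here this is possible on a set of positive measure because we treat $E$ as a parameter and because of the cancellation behind (\ref{diag}) below.

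Let $\br j=1+|j|$, and let $W^s$ be the space of even functions with $\sup\br j^s|q_j|<\infty$. It is an algebra for $s>1$. We write $\|q\|$ for the norm in $W^3$. All estimates below are uniform for $(\nu,E)\in\mathcal C_\gamma$ near $(\nu_0,0)$.

\begin{lemma}\label{fl}
On a fixed complex ball about $0$ in $W^3$, equations (\ref{floq}) at all sites other than $o$ have a solution $x(q)$ with $x_o=1$. It is analytic in $q$ and uniformly bounded in the norm
\begin{equation}\label{norm}
\sup_j\br j^3\sum_kk|x_{jk}|.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{bessel}) and (\ref{matrix}), $R_{kk}=O(k^{-2})$ and $|R_{kl}|\le Ckl/(k^2-l^2)^2$ for $k\ne l$. Hence
\[
\sum_kk|R_{kl}|\le Cl,\qquad\sum_l|R_{kl}|\,l^{-3}\le Ck^{-3}.
\]
The second bound uses $k/(l|k-l|)\le1/l+1/|k-l|$. Thus $K$ has operator norm $O(\|q\|)$ in (\ref{norm}), in $\ell^2$, and in each of the norms
\begin{equation}\label{norm2}
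\sup_{j,k}\br{j-m}^3k^3|x_{jk}|,
\end{equation}
uniformly in $m$.

Call a site \emph{singular} if $|D_{jk}|$ is less than one quarter of both $\nu_0$ and the least gap between the $\lambda_k$. Otherwise call it \emph{regular}. Each $j$ and each $k$ belongs to at most one singular site, so we label these sites $(j(k),k)$. Then $|j(k)-j(l)|\asymp|k^2-l^2|$ and $\br{j(k)}\asymp k^2$.

Let $\Gamma$ equal $D^{-1}$ at regular sites and zero at singular sites, and put $T=K(1+\Gamma K)^{-1}$. This operator is $O(\|q\|)$ in all the above norms. If $\hat x$ is supported on singular sites, then $x=(1+\Gamma K)^{-1}\hat x$ agrees with $\hat x$ there and solves the regular equations. The remaining equations are
\begin{equation}\label{red}
\hat x_k=-D_{j(k),k}^{-1}\sum_lT_{kl}\hat x_l\quad(k\ne n),\qquad\hat x_n=1 .
\end{equation}
Using (\ref{norm2}) with $m=j(l)$, we obtain
\begin{equation}\label{off}
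|T_{kl}|\le C\|q\|\,|k^2-l^2|^{-3}(l/k)^3,\qquad k\ne l .
\end{equation}
We claim also that
\begin{equation}\label{diag}
|T_{kk}|\le C\|q\|\,k^{-2}.
\end{equation}

It suffices to treat large $k$. Let $s$ be the unit vector at $(j(k),k)$. Since $T=K-K\Gamma K+K\Gamma T\Gamma K$,
\[
T_{kk}=q_0R_{kk}-(Ks)\cdot\Gamma Ks+O\big(\|q\|\,\|\Gamma Ks\|_{\ell^2}^2\big).
\]
The entry of $Ks$ at $(j(k)+m,l)$ is $q_mR_{lk}$. Consider the entries with $0<|l-k|<k/2$ and $|m|\le c_0k$, where $c_0$ is small. Their divisors are $\lambda_l-\lambda_k+O(\br m)$ and have modulus at least $ck|l-k|$. The squared moduli of all other entries sum to $O(\|q\|^2k^{-3})$. Consequently $\|\Gamma Ks\|_{\ell^2}^2=O(\|q\|^2k^{-2})$, and
\[
(Ks)\cdot\Gamma Ks=\sum_{|m|\le c_0k}q_m^2\sum_{0<|l-k|<k/2}\frac{4\lambda_k\lambda_l}{(\lambda_l-\lambda_k)^5}+O(\|q\|^2k^{-2}).
\]
By (\ref{bessel}), the inner summand for $l=k+p$ equals
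\[
\frac{1+O(|p|/k)}{8\pi^5p^5\sqrt{\lambda_k}} .
\]
The leading term is odd in $p$ and cancels. The rest sums to $O(k^{-2})$, which proves (\ref{diag}).

On singular sites, (\ref{norm}) is equivalent to $\sup k^7|\hat x_k|$. By (\ref{off}) and (\ref{diag}), the operator in (\ref{red}) has norm at most
\[
\frac{C\|q\|}\gamma\sup_kk^{3/2}\Big(k^{-2}+\sum_{l\ne k}\frac{(k/l)^4}{|k^2-l^2|^3}\Big).
\]
The terms with $l\le k/2$ sum to $O(k^{-2})$, and the others sum to $O(k^{-3})$. The norm is thus $O(\|q\|/\gamma)$, and a Neumann series solves (\ref{red}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{per}]
Let $\omega$ be the emitting frequency near $\nu_0$.

\emph{Choice of the mass.} For $k\ne n$, let $d_k(\nu)=\operatorname{dist}(\lambda_k-\lambda,\nu\mathbb Z)$. On a compact interval in $(0,\infty)$, the integral $\int d_k^{-3/4}d\nu$ is bounded uniformly in $k$, as one sees by using $(\lambda_k-\lambda)/\nu$ as the variable. Hence $\sum(k^{-3/2}/d_k)^{3/4}$ is integrable, and $\sum k^{-3/2}/d_k$ converges almost everywhere. By the theorems of Egorov and Lebesgue, almost every $\nu_0$ is a member and a density point of a set $F$ on which this last series is bounded and converges uniformly. Choose $\gamma<\nu_0/4$ so that $d_k\ge2\gamma k^{-3/2}$ on $F$.

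Let $\nu\in F$ be near $\nu_0$, and let $|E|<h$ with $h$ small. The conditions defining $\mathcal C_\gamma$ hold for $k=n$. For $k\ne n$ they can fail only if $d_k<2h$, which forces $k>(\gamma/h)^{2/3}$. The excluded values of $E$ therefore have measure at most
\[
\sum_{d_k<2h}2\gamma k^{-3/2}\le4\gamma h\sum_{k>(\gamma/h)^{2/3}}\frac{k^{-3/2}}{d_k}=o(h),
\]
uniformly on $F$. This proves (a) for almost every $\nu_0$, and it shows that $(\nu_0,0)\in\mathcal C_\gamma$.

By (\ref{loc}), $M=c_\omega(\nu_0^2-\omega^2)^{-2}-f_1'(\nu_0^2)$. This is a diffeomorphism on a small interval on either side of $\omega$, so null sets of frequencies correspond to null sets of masses. We also require
\begin{equation}\label{nonres}
f(j^2\nu_0^2)\ne f(\nu_0^2)\qquad(j=0,2,3,\dots)
\end{equation}
and
\begin{equation}\label{theta}
\Theta:=-\frac{\nu_0^2}2R_{nn}-\frac{\nu_0^4}2\sum_{\omega'>0}\frac{\omega'\rho_{\omega'}}{\omega'^2-\nu_0^2}\ne0 .
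\end{equation}
After substitution for $M$, the difference of the two sides of (\ref{nonres}) is a meromorphic function of $\nu_0$ with a double pole at $\omega$. Similarly, $\Theta$ has a simple pole there. These conditions thus remove only countably many masses.

\emph{The wall equation.} For small $\beta\in W^5$, put $q=-\nu^2\beta_{\theta\theta}/(1+\beta)$, so that $b''=-qb$. With $x=x(q)$ from Lemma \ref{fl}, define
\[
S(\theta)=\sum_{j,k}\sqrt{\lambda_k}\,x_{jk}e^{-ij\theta},\qquad\Pi(q)=\frac{2S(\theta)S(-\theta)}{\sum x_{jk}^2}.
\]
The map $\Pi$ is analytic and uniformly bounded from a fixed ball of $W^3$ into $W^3$, and $\Pi(0)=2\lambda$. We must solve
\begin{equation}\label{wall}
Mq+G-\Pi(q)=0,\qquad E=(Kx)_o .
\end{equation}
A real solution of these equations does give a solution of (\ref{sys}). Indeed, (\ref{floq}) then holds at every site, and together with (\ref{norm}) it implies $\sum\lambda_k|x_{jk}|<\infty$. So $\phi$ is continuous in $\mathcal D$ and has constant squared norm $\sum x_{jk}^2$. After normalization, $B(\phi,\phi)=\Pi(q)$.

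The derivative of $\Pi$ at $0$ multiplies $q_j$ by
\[
p_j(\nu,E)=-\sum_kB(e_n,e_k)R_{kn}\big(D_{jk}^{-1}+D_{-j,k}^{-1}\big),
\]
where the site $o$ is omitted. The numerators are $O(k^{-2})$. A singular term has $k\asymp|j|^{1/2}$ and is $O(k^{-1/2})$. The sum of the regular terms tends to zero with $1/|j|$ by dominated convergence. Hence $p_j\to0$ uniformly. Each $p_j$ is analytic near $(\nu_0,0)$, and (\ref{matrix}) gives
\[
j^2\nu^2\big(M-p_j(\nu,0)\big)=f(j^2\nu^2).
\]
The linearization of the first equation of (\ref{wall}) multiplies $\beta_j$ by $j^2\nu^2(M-p_j)-\kappa$. By (\ref{nonres}), this has modulus at least $c\br j^2$ for $j\ne\pm1$ and $\kappa$ near $\kappa_0$.

Write $\beta=\varepsilon\cos\theta+\beta^\perp$, where $\beta^\perp$ has no first harmonic. The implicit function theorem solves all harmonics $j\ne\pm1$ for $\beta^\perp$, analytically in $(\varepsilon,\kappa)$ and with uniform bounds. We have $\beta^\perp=\varepsilon^2\beta^{(2)}+O(\varepsilon^3)$, where $\beta^{(2)}$ contains only the harmonics $0$ and $\pm2$. Two scalar equations remain: the coefficient of $\cos\theta$, divided by $\varepsilon$, and the equation at $o$. They have the form
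\begin{align*}
\nu^2\big(M-p_1(\nu,E)\big)-\kappa+\Xi_1\varepsilon^2+O(\varepsilon^3)&=0,\\
-E+\Theta_1\varepsilon^2+O(\varepsilon^3)&=0 .
\end{align*}
The Taylor coefficients of $x(q)$ are those of the ordinary perturbation series for (\ref{floq}). The ones that enter $\Xi_1$ and $\Theta_1$ involve only sites with $|j|\le3$, so these two coefficients are continuous in $(\nu,E,\kappa)$. To leading order, $q_{\pm1}=\nu^2\varepsilon/2$, $q_0=-\nu^2\varepsilon^2/2$ and $x_{\pm1,k}=-q_1R_{kn}/D_{\pm1,k}$. It follows that $\Theta_1=\Theta$ at $(\nu_0,0)$.

We solve the first equation for $\kappa$ by the implicit function theorem. When $E/\Theta>0$ is small, we then solve the second for $\varepsilon>0$ by the intermediate value theorem. This proves (b), with $\Xi=\Xi_1-\nu_0^2\Theta\,\partial_Ep_1$ evaluated at $(\nu_0,0,\kappa_0)$.

\emph{The sign of $\Xi$.} Let $\delta=\nu_0-\omega$, so that $M\asymp\kappa_0\asymp\delta^{-2}$ as $M\to\infty$. The number $\Xi$ is the coefficient of $\varepsilon^3\cos\theta$ in $Mq+G-\Pi$ at $\nu=\nu_0$, $\kappa=\kappa_0$ and $E=\Theta\varepsilon^2$.

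At $E=0$, the divisors with $|j|\le3$ are bounded away from zero unless $\lambda_k=\lambda+j\omega$, in which case $D_{jk}=-j\delta$. The relevant terms of degree $r$ in $\Pi$ are thus $O(|\delta|^{-r})$. The multipliers for $j=0,\pm2$ have size $M$, so $\beta^{(2)}=O(1)$. Therefore all contributions to $\Xi$ are $O(\delta^{-2})$, except for the cubic term of $\Pi$ at $q=\nu_0^2\varepsilon\cos\theta$ and the term due to $E$. In these, only products of three small divisors matter.

Since $\lambda+\omega$ is not a level, such products involve at most two sites besides $o$. They are $(-1,k)$ with $\lambda_k=\lambda-\omega$ and, if it exists, $(-2,l)$ with $\lambda_l=\lambda-2\omega$. Call their amplitudes $x_1$ and $x_2$. Put $\alpha=R_{nk}$ and $\tilde\alpha=R_{kl}$, with $\tilde\alpha=0$ if there is no such $l$. By (\ref{matrix}), $0\le\tilde\alpha<\alpha$. With $\zeta=\nu_0^2\varepsilon/(2\delta)$, equations (\ref{floq}) restricted to these sites are
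\[
E=\delta\zeta\alpha x_1,\qquad(\delta-E)x_1=-\delta\zeta(\alpha+\tilde\alpha x_2),\qquad(2\delta-E)x_2=-\delta\zeta\tilde\alpha x_1 .
\]
Through third order in $\zeta$, they give
\[
x_2=\tfrac12\alpha\tilde\alpha\zeta^2,\qquad x_1=-\alpha\zeta\big(1-\alpha^2\zeta^2+\tfrac12\tilde\alpha^2\zeta^2\big).
\]
Their contribution to the coefficient of $\cos\theta$ in $-\Pi$ is
\[
-\frac{2\omega^2x_1(\alpha+\tilde\alpha x_2)}{1+x_1^2+x_2^2}=2\omega^2\alpha^2\big[\zeta-(2\alpha^2-\tilde\alpha^2)\zeta^3\big]+O(\zeta^5).
\]
We conclude that
\[
\Xi=-\frac{\omega^8\alpha^2(2\alpha^2-\tilde\alpha^2)}{4\delta^3}+O(\delta^{-2}).
\]
By (\ref{loc}), $f''(\nu_0^2)$ has the sign of $\delta$ for large $M$. This proves (c).
\end{proof}

\section{Conclusions}

We classified the local bifurcations of one \emph{dov} quantum billiards without truncating the Schr\"odinger equation. Saddle-centers are the only generic bifurcations precisely when the state has no emitting frequency. Otherwise Hamiltonian Hopf bifurcations also occur, and for a heavy wall each emitting frequency produces one window of nonlinear instability. For spherical billiards with almost any large wall mass, we constructed periodic solutions near both ends of every window and determined their direction of branching.

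Our results are local. They do not decide whether the homoclinic orbits and tangles reported for two modes\cite{PL} have counterparts in the full equation, or whether excited states outside the windows are nonlinearly stable.

\end{document}
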